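\documentclass[10pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb,fullpage,tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Euc}{\mathsf{EUC}}
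\newcommand{\Diff}{\mathsf{DIFF}}
\newcommand{\Thk}{\mathsf{THICK}}
\newcommand{\Psh}{\mathsf{PSH}}
\newcommand{\End}{\mathsf{END}}
\newcommand{\Weil}{\mathsf{WEIL}_1}
\newcommand{\WeilR}{\mathsf{WEIL}_{\R}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Tangent structures and Lie algebras\\ in the context of diffeology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Diffeological spaces extend smooth manifolds to a complete, cocomplete, and cartesian closed category. Blohmann equipped the subcategory of elastic spaces with a tangent structure, which provides elastic groups with Lie algebras. Whether there is a Lie functor on all diffeological groups has remained open, and the main goal of this paper is to construct one. The obvious strategy is to look for a tangent structure on all diffeological spaces extending that of manifolds. We prove that there is none, whichever tangent bundle functor is chosen: the axioms force a non-zero nilpotent function on the tangent bundle of a union of four planes. To make room for such functions, we apply the Grothendieck construction to the action of Weil algebras on Euclidean spaces. We obtain a representable tangent category which contains all diffeological spaces as a full coreflective subcategory and which extends the tangent structure of elastic spaces. As a consequence, every diffeological space has a Lie algebra of vector fields, and the Lie functor of elastic groups extends to a product-preserving functor on all diffeological groups.
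\end{abstract}

\tableofcontents

\section{Introduction}
In classical Lie theory, the Lie algebra of a Lie group is extracted from two pieces of data: the tangent space at the unit and the second derivative of the commutator. Souriau introduced diffeological groups in~\cite{Sou80} in order to work with groups which are not finite-dimensional manifolds, such as diffeomorphism groups, their subgroups, and their quotients.

More concretely, a diffeological space is a set together with a family of maps into it from open subsets of Euclidean spaces, called plots, which are declared to be smooth. First derivatives can be defined in this setting in many ways. Hector~\cite{Hec95} and Christensen and Wu~\cite{CW16} studied tangent spaces built from plots or from derivations, and Taho~\cite{Tah25} produced infinitely many different tangent space functors, all of which agree on manifolds. Second derivatives are harder, and the constructions of Lie algebras due to Leslie~\cite{Les03} and, for Fr\"olicher groups, to Laubinger~\cite{Lau11} require additional hypotheses on the group.

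The structure needed to iterate derivatives was axiomatized by Rosick\'y~\cite{Ros84} and by Cockett and Cruttwell~\cite{CC14} under the name of a tangent structure. In a cartesian tangent category with negatives, a group object with a tangent space at the unit has a Lie algebra (cf.~\cite{AB25,CS25,Lan26}). Blohmann~\cite{Blo24} observed that the left Kan extension of the usual tangent bundle functor does not define a tangent structure on all diffeological spaces, and he isolated the class of \emph{elastic} spaces, on which it does. Miyamoto~\cite{Miy25} showed that elastic groups include convenient Lie groups and many of their quotients. He also recorded, in~\cite[Section~1.1]{Miy25}, that the existence of a Lie functor on all diffeological groups is unknown.

Our first goal is to decide whether a better choice of tangent bundle would remove the need for elasticity. The known counterexamples rule out particular functors. We rule out all of them: \emph{no tangent structure on diffeological spaces extends that of Euclidean spaces} (Corollary~\ref{cor:nogo}). The same holds for Fr\"olicher, Chen, and Sikorski spaces. The reason is that the tangent bundle of a certain union of four planes in $\R^4$ is forced to carry a non-zero function whose square is zero.

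Our main goal is to show that, in spite of this, every diffeological group has a Lie algebra. We construct a tangent category of \emph{thickened spaces} and a fully faithful, product-preserving embedding of diffeological spaces into it, which preserves the tangent structure of elastic spaces (Theorem~\ref{thm:embedding}). We deduce that \emph{the Lie functor of elastic groups extends to a product-preserving functor on all diffeological groups, whose bracket is the second derivative of the commutator} (Theorem~\ref{thm:lie}). We also show that no such functor can have all its values spanned by velocities of curves.

The method shares two ideas with Lanfranchi's Grothendieck construction for tangent categories~\cite{Lan23}. The first, which builds on Leung's work~\cite{Leu17}, is to regard a tangent structure as a monoidal functor into the endomorphisms of an object of a $2$-category, so that it can be carried along $2$-functors. The second is that the relevant structure on a fibration is global: it moves objects between fibres and cannot be seen one fibre at a time. Here both appear for a fibration whose base is the opposite of a category of Weil algebras.

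Several other ingredients have precedents. The total category of our fibration is a variant of the site of Dubuc's Cahiers topos~\cite{Dub79}, and the adjunctions between spaces and their infinitesimal thickenings are familiar from~\cite{Sch13}. The passage to presheaves which preserve certain pullbacks is the idea of microlinearity~\cite{Koc06}, which Garner~\cite{Gar18} used to embed every small tangent category into a representable one. What we add to Garner's theorem is a single tangent category which contains \emph{all} diffeological spaces and induces the correct tangent structure on \emph{all} elastic ones.

\subsection{Outline}
Section~\ref{sec:background} collects what we need about diffeological spaces and tangent categories. In Section~\ref{sec:obstruction}, we prove that tangent structures force nilpotent functions. In Section~\ref{sec:thick}, we introduce thickened spaces and prove the embedding theorem, which we employ in Section~\ref{sec:lie} to construct the Lie functor. Section~\ref{sec:conclusions} reviews the results and lists some questions left open.

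\subsection{Notation}
Composition is written in functional order, $\ast$ is a terminal object, and $\Psh(\X)$ is the category of presheaves on a small category $\X$. We suppress the coherence isomorphisms of monoidal categories and of strong monoidal functors. The commutator in a group is $(a,b):=aba^{-1}b^{-1}$.

\section{Background}
\label{sec:background}
This section fixes terminology and states the results that we quote. Our references are~\cite{IZ13,BH11} for diffeology and~\cite{CC14,Leu17,Lan23} for tangent categories.

\subsection{Diffeological spaces}
Let $\Euc$ be the category of open subsets of the spaces $\R^n$ and smooth maps.

\begin{definition}
A \textbf{diffeological space} is a sheaf $X$ on $\Euc$, with respect to open covers, which is \textbf{concrete}, i.e., each map $X(U)\to\prod_{u\in U}X(\ast)$ is injective. The elements of $X(\ast)$ are the \textbf{points} of $X$, and the elements of $X(U)$, regarded as maps $U\to X$, are its \textbf{plots}.
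\end{definition}

Diffeological spaces form a full subcategory $\Diff$ of $\Psh(\Euc)$, which contains $\Euc$ and is closed under limits. It is cartesian closed and cocomplete, and each plot of a colimit factors locally through a leg of the colimit cocone. A \textbf{diffeological group} is a group object of $\Diff$. A \textbf{diffeological Lie algebra} is a real Lie algebra with a diffeology for which the sum, the scalar multiplication, and the bracket are smooth.

\subsection{Tangent categories and tangent objects}
A \textbf{tangent structure} on a category $\X$ consists of an endofunctor $\T$ and of the following natural transformations, subject to the axioms of~\cite[Definition~2.3]{CC14}:
\begin{description}
\item[projection] A map $p\colon\T X\to X$, whose $n$-fold pullbacks $\T_nX$ exist and are preserved by the iterates of $\T$;
\item[zero and sum] Maps $z\colon X\to\T X$ and $s\colon\T_2X\to\T X$, which make $p$ an additive bundle, i.e., a commutative monoid over $X$;
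\item[vertical lift and canonical flip] Maps $l\colon\T X\to\T^2X$ and $c\colon\T^2X\to\T^2X$.
\end{description}
It \textbf{has negatives} when these monoids are groups. A \textbf{strong tangent morphism} is a functor which commutes with $\T$ up to an isomorphism compatible with these data.

Let $W^n:=\N[x_1,\dots,x_n]/(x_ix_j,\ i\leq j)$ and $W:=W^1$. The category $\Weil$ has the finite tensor products of the $W^n$ as objects and the augmented $\N$-algebra homomorphisms as morphisms. We call $x$ the generator of $W$, and $x,y$ those of $W\otimes W$. The \textbf{tangent squares} are the diagrams
\[
\begin{tikzcd}
W^{m+n}\ar[r]\ar[d]&W^n\ar[d]\\
W^m\ar[r]&\N
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
W^2\ar[r,"\nu"]\ar[d]&W\otimes W\ar[d,"y\mapsto0"]\\
\N\ar[r]&W
\end{tikzcd}
\]
where $\nu(x_1)=xy$, $\nu(x_2)=y$, and the unlabelled maps are projections, augmentations, and units.

\begin{theorem}[Leung~\cite{Leu17}; cf.~{\cite[Section~4]{Lan23}}]
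\label{thm:leung}
Tangent structures on $\X$ correspond, up to isomorphism, to strong monoidal functors $\Weil\to\End(\X)$, $A\mapsto\T^A$, such that $\T^{A\otimes Q}X$ is a pullback for every $A$, every tangent square $Q$, and every object $X$. Here $\T^{A\otimes B}=\T^A\T^B$ and $\T^{W^n}=\T_n$. The maps $p$ and $z$ are induced by the augmentation and the unit of $W$, $s$ by $x_1,x_2\mapsto x$, $l$ by $x\mapsto xy$, and $c$ by the exchange of $x$ and $y$.
\end{theorem}

Lanfranchi takes this description as the definition of a \textbf{tangent object} in a $2$-category. It separates a tangent structure into an action, which any $2$-functor transports, and a pullback condition. We will treat these two parts in turn.

\begin{definition}
\label{def:elastic}
An \textbf{elastic subcategory} is a full subcategory $\C$ of $\Diff$, containing $\Euc$ and closed under finite products, with a tangent structure which extends the usual one on $\Euc$ and satisfies the following condition. For each $X\in\C$ and $n\geq1$, the maps $\T_nq\colon\T_nV\to\T_nX$, indexed by the category of plots $q\colon V\to X$, form a colimit cocone in $\Diff$.
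\end{definition}

\begin{example}
\label{ex:elastic}
$\Euc$ and the category of manifolds are elastic subcategories. So is the category of elastic spaces: the colimit condition is Blohmann's definition of $\T$ together with his Axiom~(E1), and the existence of a cartesian tangent structure is~\cite[Theorem~4.2]{Blo24}. We use that theorem only to know that elastic spaces are an example.
\end{example}

\section{An obstruction to tangent structures}
\label{sec:obstruction}
The most direct way to obtain Lie algebras for all diffeological groups would be to make $\Diff$ a tangent category. In this section, we show that this is impossible. Since we assume nothing about the tangent bundle of a singular space, we argue in an arbitrary tangent category.

\subsection{Lines in a tangent category}
Informally, a line is a ring object whose functions can be differentiated.

\begin{notation}
For a commutative ring object $R$ of a tangent category $\X$, we write $\OO(Y)$ for the ring $\X(Y,R)$. We regard $f\in\OO(Y)$ also as an element of $\OO(\T Y)$, by composing with $p$. A \textbf{point} of $Y$ is a morphism $v\colon\ast\to Y$, and $f(v):=f\circ v\in\OO(\ast)$.
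\end{notation}

\begin{definition}
\label{def:line}
A \textbf{line} is a commutative ring object $R$, with $0\neq1$ in $\OO(\ast)$, whose powers $R^n$, $n\geq0$, exist and are preserved by $\T$, together with a morphism $\delta\colon\T R\to R$ and a point $\partial$ of $\T R$ such that:
\begin{enumerate}
\item for each $Y$, the map $\dd\colon\OO(Y)\to\OO(\T Y)$, $\dd f:=\delta\circ\T f$, is additive and satisfies $\dd(fg)=f\,\dd g+g\,\dd f$;
\item $\delta\circ s=\delta\circ\pi_1+\delta\circ\pi_2$;
\item $p\circ\partial=0$ and $\delta\circ\partial=1$.
\end{enumerate}
The \textbf{velocity} of a morphism $\gamma\colon R\to Y$ is the point $\gamma':=\T\gamma\circ\partial$ of $\T Y$.
\end{definition}

\begin{example}
\label{ex:line}
Suppose that $\X$ contains the spaces $\R^n$, with their smooth maps and their products, and that on them $\T$ is naturally isomorphic, as an additive bundle, to the usual tangent bundle. We then say that the tangent structure is \textbf{standard on Euclidean spaces}. In this case, $\R$ is a line, with $\delta(t,v)=v$ and $\partial=(0,1)$.
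\end{example}

\subsection{Four planes}
The real solutions of the equations
\begin{equation}
\label{eq:planes}
uw=0,\qquad w(x_1-x_2)=0,\qquad ux_1x_2=0
\end{equation}
form a union of four planes in $\R^4$. Three of them meet the plane $u=w=0$ in three distinct lines, whose directions are necessarily linearly dependent. The obstruction comes from this dependence.

\begin{definition}
A \textbf{four-plane object} for a line $R$ is an object $Z$ with the following data:
\begin{description}
\item[coordinates] Functions $x_1,x_2,u,w\in\OO(Z)$ which satisfy~\eqref{eq:planes};
\item[planes] Morphisms $P_0,\dots,P_3\colon R^2\to Z$, whose composites with $(x_1,x_2,u,w)$ send $(\sigma,\tau)$ to
\[
(\sigma,\tau,0,0),\qquad(\tau,0,\sigma,0),\qquad(0,\tau,\sigma,0),\qquad(\tau,\tau,0,\sigma),
\]
respectively, and which satisfy
\[
P_1(\sigma,0)=P_2(\sigma,0),\quad P_1(0,\tau)=P_0(\tau,0),\quad P_2(0,\tau)=P_0(0,\tau),\quad P_3(0,\tau)=P_0(\tau,\tau).
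\]
\end{description}
\end{definition}

For instance, the subobject of $R^4$ defined by~\eqref{eq:planes} is a four-plane object whenever it exists. Let us fix a four-plane object $Z$ and define the following elements of $\OO(\T Z)$:
\[
a:=\dd u,\qquad b:=\dd w,\qquad y_i:=\dd x_i,\qquad g:=a(bx_1-wy_2).
\]

\begin{lemma}
\label{lem:square}
The function $g$ satisfies $g^2=0$.
\end{lemma}
\begin{proof}
Applying $\dd$ to~\eqref{eq:planes} gives
\[
aw=-ub,\qquad bx_1-wy_2=bx_2-wy_1,\qquad ax_1x_2+u(x_1y_2+x_2y_1)=0.
\]
Let $h$ be the common value of the two sides of the second equation. Multiplying these two sides and using $wx_1=wx_2$, we find
\[
h^2=b^2x_1x_2-bw(x_1y_2+x_2y_1)+w^2y_1y_2.
\]
We now multiply by $a$ and replace $aw$ with $-ub$:
\[
ah^2=b^2\big(ax_1x_2+u(x_1y_2+x_2y_1)\big)-b\,uw\,y_1y_2=0.
\]
Since $g=ah$, the claim follows.
\end{proof}

To see that $g$ is not zero, we differentiate it along a point of $\T^2Z$ built from the two sums of $\T^2Z$. Consider the following velocities, which all lie over $P_0(0,0)$:
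\[
\alpha:=P_1(-,0)'=P_2(-,0)',\qquad\beta:=P_3(-,0)',\qquad\eta:=P_3(0,-)'.
\]

\begin{lemma}
\label{lem:xi}
There is a point $\xi$ of $\T^2Z$ such that $p_{\T Z}\circ\xi=\alpha+\beta$ and $\T p\circ\xi=\eta$.
\end{lemma}
\begin{proof}
Let $\epsilon\colon R\to\T R\times\T R=\T(R^2)$ be the morphism $\tau\mapsto(\partial,z(\tau))$, and for $i=1,2,3$ put $\xi_i:=(\T P_i\circ\epsilon)'$. The point $\epsilon(0)$ is the velocity of $\sigma\mapsto(\sigma,0)$, and $p\circ\epsilon$ is the morphism $\tau\mapsto(0,\tau)$. By the naturality of $p$,
\[
p_{\T Z}\circ\xi_i=P_i(-,0)',\qquad\T p\circ\xi_i=P_i(0,-)'.
\]
In particular, $\xi_1$ and $\xi_2$ both lie over $\alpha$, so they have a sum $\xi_{12}$ in the additive bundle $p_{\T Z}$, which again lies over $\alpha$.

By the naturality of $s$, every morphism of the form $\T f$ preserves sums. Applied to the two projections of $R^2$, this shows that $(\partial,\partial)=(\partial,z(0))+(z(0),\partial)$ in $\T(R^2)$. Applied to $p$ and to $P_0$, it then gives
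\[
\T p\circ\xi_{12}=P_0(-,0)'+P_0(0,-)'=\big(\tau\mapsto P_0(\tau,\tau)\big)'=\eta=\T p\circ\xi_3.
\]
Since $\T$ preserves the pullback $\T_2Z$, there is a point $\zeta$ of $\T\T_2Z$ with $\T\pi_1\circ\zeta=\xi_{12}$ and $\T\pi_2\circ\zeta=\xi_3$. Put $\xi:=\T s\circ\zeta$. The naturality of $p$ gives $p_{\T Z}\circ\xi=\alpha+\beta$, and the equation $p\circ s=p\circ\pi_1$ gives $\T p\circ\xi=\eta$.
\end{proof}

\begin{theorem}[Tangent structures force nilpotents]
\label{thm:nilpotent}
Let $Z$ be a four-plane object in a tangent category with a line. Then $\OO(\T Z)$ contains a non-zero element whose square is zero.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:square}, it suffices to show that $\dd g\in\OO(\T^2Z)$ does not vanish at the point $\xi$ of Lemma~\ref{lem:xi}. For $f\in\OO(Z)$ and $\gamma\colon R\to Z$, the value $\dd f(\gamma')$ is $1$ if $f\circ\gamma=\id_R$ and $0$ if $f\circ\gamma=0$. Moreover, $\dd f$ is additive on fibres. Therefore, at the point $\alpha+\beta$,
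\[
x_1=w=y_2=0,\qquad a=b=1.
\]
Write $g=(ab)x_1-(ay_2)w$ and expand $\dd g(\xi)$ by the Leibniz rule. Since $x_1$, $w$, and $ay_2$ vanish at $p_{\T Z}\circ\xi=\alpha+\beta$, only one term survives:
\[
\dd g(\xi)=\dd(x_1\circ p)(\xi)=\dd x_1(\T p\circ\xi)=\dd x_1(\eta)=1.\qedhere
\]
\end{proof}

\begin{remark}
The proof uses neither the vertical lift, nor the canonical flip, nor negatives. It does not assume that $\T$ preserves monomorphisms, that it is local, or that tangent vectors are represented by curves.
\end{remark}

\subsection{Convenient categories of smooth spaces}
\begin{corollary}
\label{cor:nogo}
Let $\X$ be the category of diffeological, Fr\"olicher, Chen, or Sikorski spaces, or a full subcategory of one of these which contains the spaces $\R^n$ and the subspace $Z\subseteq\R^4$ defined by~\eqref{eq:planes}. No tangent structure on $\X$ is standard on Euclidean spaces.
\end{corollary}
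\begin{proof}
Otherwise, $\R$ would be a line, by Example~\ref{ex:line}, and $Z$ a four-plane object. In each of these categories, $\OO(\T Z)$ is a ring of real-valued functions on a set, so it has no non-zero nilpotent elements. This contradicts Theorem~\ref{thm:nilpotent}.
\end{proof}

One might hope to escape by changing the tangent bundle of $\R$ as well. The next result shows that this does not help, as long as products are preserved.

\begin{corollary}
\label{cor:cartesian}
For any tangent structure on $\Diff$ whose functor $\T$ preserves finite products, every smooth real function on the fibre $F:=p^{-1}(0)\subseteq\T\R$ is constant.
\end{corollary}
\begin{proof}
The space $\T\R$ is a commutative ring under $\T(+)$ and $\T(\cdot)$, and $p$, $z$, and $f\mapsto\T f$ are ring homomorphisms. Thus $F$ is an ideal and a diffeological vector space, and $\T\R=z(\R)\oplus F$. For $v,v'\in F$, the point $(v,v')$ of $\T(\R^2)$ is the fibrewise sum of $(v,0)$ and $(0,v')$. Since $\T(+)$ and $\T(\cdot)$ preserve fibrewise sums, the ring sum of $v$ and $v'$ is their fibrewise sum, and $vv'=0$. Translation by $z(t)$ also preserves fibrewise sums, being the image under $\T$ of translation by $t$.

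Suppose that $\varphi\colon F\to\R$ is smooth and not constant. By the mean value theorem, there is $v_0\in F$ for which the smooth linear functional $\lambda(v):=\frac{\dd}{\dd t}\big|_{0}\varphi(v_0+tv)$ is not zero. Choose $\partial\in F$ with $\lambda(\partial)=1$ and put $\delta(z(t)+v):=\lambda(v)$. By the previous paragraph, these data make $\R$ a line, and we conclude as in Corollary~\ref{cor:nogo}.
\end{proof}

\section{Thickened spaces: a formal approach to tangent bundles}
\label{sec:thick}
By Theorem~\ref{thm:nilpotent}, the tangent bundle of a diffeological space must be allowed to lie outside $\Diff$. Informally, instead of deriving the second tangent bundle from the first, we should record all the iterated tangent bundles of a space as part of a single object. In this section, we make this precise.

\subsection{The Grothendieck construction of a Weil action}
Since we want real Lie algebras, we first add scalars to $\Weil$. From now on, we tensor its objects and morphisms with $\R$ and keep the same names.

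\begin{definition}
The category $\WeilR$ has the objects of $\Weil$. Its morphisms are the $\R$-algebra homomorphisms generated, under composition and tensor product, by those of $\Weil$ and by the \textbf{scalings} $x_i\mapsto\lambda_ix_i$ of the algebras $W^n$, with $\lambda_i\in\R$. A \textbf{Weil action} on a category $\X$ is a strong monoidal functor $\WeilR\to\End(\X)$, $A\mapsto\T^A$.
\end{definition}

The unit $\eta_A\colon\R\to A$, the augmentation $\varepsilon_A\colon A\to\R$, and the multiplication $A\otimes A\to A$ all belong to $\Weil$. Hence $\R$ is a zero object of $\WeilR$ and $\otimes$ is a coproduct. We write $[\varphi,\psi]$ for copairings.

\begin{example}
The classical Weil functors (see~\cite[Chapter~VIII]{KMS93}) define a Weil action on $\Euc$, which extends its usual tangent structure. For $U\subseteq\R^n$, the space $\T^AU$ is the preimage of $U$ under the augmentation $A^n\to\R^n$, and smooth maps act by Taylor expansion. Each $\T^A$ preserves finite products.
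\end{example}

\begin{lemma}
\label{lem:lifting}
Let $\C$ be an elastic subcategory.
\begin{enumerate}
\item For $X\in\C$, every plot of $\T^AX$ factors locally through $\T^Aq$, for some plot $q$ of $X$.
\item The tangent structure of $\C$ extends to a Weil action which restricts to that of $\Euc$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (i) is clear for $A=\R$. Suppose that it holds for $A$, and let $\xi$ be a plot of $\T^{W^n\otimes A}X=\T_n\T^AX$. By Definition~\ref{def:elastic}, near a given point $u$ we have $\xi=\T_n\rho\circ\xi_0$, for a plot $\rho\colon V\to\T^AX$ and a smooth map $\xi_0$ into $\T_nV$. On an open neighbourhood $V_0$ of the base point of $\xi_0(u)$, we have $\rho=\T^Aq\circ\rho_0$. Near $u$, the map $\xi_0$ lands in $\T_nV_0$, so that $\xi=\T_n\T^Aq\circ\T_n\rho_0\circ\xi_0$.

For (ii), the scalings of the spaces $\T_nV$ induce natural endomorphisms of the colimits $\T_nX$. Together with Theorem~\ref{thm:leung}, this shows that for each morphism $A\to B$ of $\WeilR$ the corresponding transformation $\T^A\Rightarrow\T^B$ on $\Euc$ extends to a natural transformation on $\C$. By (i), the extension is unique. Hence the extensions are compatible with composition and tensor products.
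\end{proof}

Let $\X$ be a category with a Weil action. Every $A$ is a monoid in $\WeilR$ and every morphism is a monoid homomorphism. Therefore, each $\T^A$ is a monad, and each $\varphi\colon A'\to A$ induces a functor from the Kleisli category of $\T^{A'}$ to that of $\T^A$. These Kleisli categories form an indexed category on $\WeilR^\op$. Its Grothendieck construction is a fibration $\J(\X)\to\WeilR^\op$, whose total category is as follows:
\begin{description}
\item[objects] Pairs $(X,A)$, with $X\in\X$ and $A\in\WeilR$;
\item[morphisms] Pairs $(h,\varphi)\colon(X,A)\to(X',A')$, with $h\colon X\to\T^AX'$ and $\varphi\colon A'\to A$;
\item[identities] The pairs $(\T^{\eta_A},\id_A)$;
\item[composition] $(h',\varphi')\circ(h,\varphi):=(\T^{[\id_A,\varphi]}\circ\T^Ah'\circ h,\ \varphi\circ\varphi')$.
\end{description}

\begin{notation}
We write $\J:=\J(\Euc)$ and $D_A:=(\ast,A)$. The functor $i\colon\Euc\to\J$ sends $U$ to $(U,\R)$. The functor $r\colon\J\to\Euc$ sends $(U,A)$ to $U$ and $(h,\varphi)$ to $\T^{\varepsilon_A}\circ h$.
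\end{notation}

\begin{lemma}
\label{lem:J}
The category $\J$ has finite products, with $(U,A)\times(V,B)=(U\times V,A\otimes B)$. The functor $i$ preserves them and is left adjoint to $r$, with the identity as unit.
\end{lemma}
\begin{proof}
We have $\J((S,E),(U,A))=\Euc(S,\T^EU)\times\WeilR(A,E)$. The claims on products follow, since $\T^E$ preserves finite products, $\otimes$ is a coproduct, and $\R$ is initial. For $E=\R$, the second factor is a singleton, so $r$ induces a bijection $\J(iS,(U,A))\to\Euc(S,U)$.
\end{proof}

In particular, $(U,A)=iU\times D_A$. The functors $-\times D_B$ define a contravariant action of $\WeilR$ on $\J$. This action is global rather than fibrewise, since it sends the fibre over $A$ to the fibre over $A\otimes B$. We transport it along the $2$-functor $\Psh$, which reverses both $1$-morphisms and $2$-morphisms, and obtain a Weil action on $\Psh(\J)$:
\begin{equation}
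\label{eq:action}
\T^BF:=F(-\times D_B),\qquad\text{that is,}\qquad(\T^BF)(U,A)=F(U,A\otimes B).
\end{equation}

\subsection{The tangent category of thickened spaces}
The next step is to impose the pullback condition of a tangent object. For $F\in\Psh(\J)$, let $F_A$ be the presheaf $U\mapsto F(iU\times D_A)$ on $\Euc$. It depends covariantly on $A$.

\begin{definition}
\label{def:thick}
A \textbf{thickened space} is a presheaf $F$ on $\J$ with the following properties:
\begin{description}
\item[concreteness] Each $F_A$ is a diffeological space;
\item[microlinearity] For each $A$ and each tangent square $Q$, the square $F_{A\otimes Q}$ is a pullback.
\end{description}
Thickened spaces form a full subcategory $\Thk$ of $\Psh(\J)$. The functor $\Gamma\colon\Thk\to\Diff$ sends $F$ to its \textbf{underlying space} $F_\R$.
\end{definition}

\begin{proposition}
\label{prop:thick}
The category $\Thk$ is complete, cocomplete, and cartesian closed, and it is reflective in $\Psh(\J)$, with a reflector $L$ which preserves finite products. The action~\eqref{eq:action} restricts to a tangent structure with negatives on $\Thk$. This tangent structure is representable, i.e., each $\T^B$ is an exponential functor.
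\end{proposition}
\begin{proof}
We identify objects of $\J$ with representable presheaves. The sheaf condition on the $F_A$ and microlinearity require $F$ to send a set of cocones in $\J$ to limit cones, so they are orthogonality conditions. The presheaf $F_A$ is concrete if and only if $F$ is orthogonal, for each $U$, to the codiagonal
\[
(U,A)\sqcup_P(U,A)\to(U,A),\qquad P:=\coprod_{u\in U}D_A.
\]
Thus $\Thk$ is a small-orthogonality class in a presheaf category. It is therefore reflective (see~\cite[Section~1.C]{AR94}), and so closed under limits and cocomplete.

For $F\in\Thk$, the exponential $F^{(V,B)}$ satisfies $(F^{(V,B)})_A=(F_{A\otimes B})^V$. This is a diffeological space, and microlinearity holds because the square $A\otimes Q\otimes B$ is isomorphic to $A\otimes B\otimes Q$. Every presheaf $E$ is a colimit of representables, so $F^E$ is a limit of thickened spaces. Hence $\Thk$ is an exponential ideal. It follows that it is cartesian closed and that $L$ preserves finite products (see~\cite[Proposition~A4.3.1]{Joh02}).

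In particular, $\T^BF=F^{D_B}\cong F^{LD_B}$ lies in $\Thk$. The square $\T^{A\otimes Q}F$ is a pullback, since $(\T^{A\otimes Q}F)_{A'}=F_{A'\otimes A\otimes Q}$. By Theorem~\ref{thm:leung}, we obtain a tangent structure. Finally, the morphism $W\to W^2$, $x\mapsto x_1-x_2$, of $\WeilR$ induces $\la\id,n\ra\colon\T\Rightarrow\T_2$, where $n$ is induced by $x\mapsto-x$. Its composite with $x_1,x_2\mapsto x$ sends $x$ to $0$, so $n$ is a negation.
\end{proof}

\subsection{The embedding of diffeological spaces}
Let $i_!\colon\Psh(\Euc)\to\Psh(\J)$ denote left Kan extension along $i$, and define
\[
\iota\colon\Diff\to\Thk,\qquad\iota X:=Li_!X.
\]

\begin{proposition}
\label{prop:iota}
The functor $\iota$ is left adjoint to $\Gamma$, is fully faithful, and preserves finite products.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:J}, there are adjunctions $i_!\dashv i^*\dashv r^*$ between presheaf categories, and the counit $i^*r^*\Rightarrow\id$ is the identity. Since $\Gamma$ is the restriction of $i^*$, we have $\iota\dashv\Gamma$.

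For $X\in\Diff$, the functor $A\mapsto(r^*X)_A$ is constant at $X$. A square of identities is a pullback, so $r^*X$ is a thickened space. Thus $\Gamma$ has a fully faithful right adjoint. In an adjoint triple, the left adjoint is fully faithful if and only if the right adjoint is, so $\iota$ is fully faithful.

The functor $i_!$ preserves colimits and finite products of representables. Since binary products of presheaves preserve colimits in each variable, $i_!$ preserves all finite products. So do $L$ and the inclusion of $\Diff$ into $\Psh(\Euc)$.
\end{proof}

The reflector $L$ is not explicit, and it could in principle add or identify tangent vectors of a space which already has a good tangent bundle. We now show that it does not. This is where concreteness is needed.

Let $\C$ be an elastic subcategory, with the Weil action of Lemma~\ref{lem:lifting}. Then $\J$ is a full subcategory of $\J(\C)$. For $X\in\C$, let $NX$ be the restriction to $\J$ of the presheaf represented by $(X,\R)$. Concretely,
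\[
(NX)_A=\T^AX,\qquad(h,\varphi)^*\xi=\T^{[\id_A,\varphi]}\circ\T^A\xi\circ h,
\]
for $(h,\varphi)\colon(U,A)\to(U',A')$ and $\xi\colon U'\to\T^{A'}X$. The squares $\T^{A\otimes Q}X$ are pullbacks in $\C$, which contains $\Euc$, so $NX$ is a thickened space, with $\Gamma NX=X$.

\begin{lemma}
\label{lem:nerve}
The functor $N\colon\C\to\Thk$ commutes with the Weil actions.
\end{lemma}
\begin{proof}
Both $N\T^BX$ and $\T^BNX$ take the value $\Diff(U,\T^A\T^BX)$ at $(U,A)$. On $\T^BNX$, the morphism $(h,\varphi)$ acts through $(h,\varphi)\times D_B=(\T^{A\otimes\eta_B}\circ h,\varphi\otimes B)$. By the naturality of $\T^{A\otimes\eta_B}$, it sends $\xi$ to
\[
\T^{[\id_{A\otimes B},\varphi\otimes B]}\circ\T^{A\otimes\eta_B\otimes A'\otimes B}\circ\T^A\xi\circ h=\T^{[\id_A,\varphi]\otimes B}\circ\T^A\xi\circ h,
\]
which is its action on $N\T^BX$. On both sides, a morphism $\psi\colon B\to B'$ acts by composition with $\T^{A\otimes\psi}$.
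\end{proof}

\begin{lemma}
\label{lem:comparison}
For $X\in\C$ and $F\in\Thk$, the map $\Gamma\colon\Thk(NX,F)\to\Diff(X,\Gamma F)$ is a bijection.
\end{lemma}
\begin{proof}
For $V\in\Euc$, the presheaf $NV$ is represented by $iV$, and the claim is the Yoneda lemma. We write $\overline k\colon NV\to F$ for the morphism which corresponds to a plot $k\colon V\to\Gamma F$.

Let $f\colon X\to\Gamma F$ be smooth. We first construct smooth maps $f_A\colon\T^AX\to F_A$ such that
\begin{equation}
\label{eq:extension}
f_A\circ\T^Aq=(\overline{f\circ q})_A\qquad\text{for every plot }q\text{ of }X.
\end{equation}
Put $f_\R:=f$, and suppose that $f_A\colon\T^AX\to F_A=\Gamma\T^AF$ has been constructed. Each plot $\rho\colon V\to\T^AX$ gives a morphism $\overline{f_A\circ\rho}\colon NV\to\T^AF$, whose component at $W^n$ is a smooth map $\T_nV\to F_{W^n\otimes A}$. These maps form a cocone on the category of plots of $\T^AX$. Since $F_{W^n\otimes A}$ is a diffeological space, Definition~\ref{def:elastic} yields a smooth map
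\[
f_{W^n\otimes A}\colon\T_n\T^AX\to F_{W^n\otimes A},\qquad f_{W^n\otimes A}\circ\T_n\rho=(\overline{f_A\circ\rho})_{W^n}.
\]
Take $\rho=\T^Aq$. By Lemma~\ref{lem:nerve} and~\eqref{eq:extension}, the morphisms $\overline{f_A\circ\rho}$ and $\T^A(\overline{f\circ q})$ have the same representable domain and the same image under $\Gamma$, so they are equal. Taking components at $W^n$ gives~\eqref{eq:extension} for $W^n\otimes A$.

Next, we check that the $f_A$ form a morphism $NX\to F$. Given $(h,\varphi)\colon(U,A)\to(U',A')$ and $\xi\colon U'\to\T^{A'}X$, we must compare two plots of $F_A$:
\[
f_A\circ\big((h,\varphi)^*\xi\big)\qquad\text{and}\qquad(h,\varphi)^*(f_{A'}\circ\xi).
\]
By Lemma~\ref{lem:lifting}, $U'$ is covered by open sets $U_0'$ on which $\xi$ factors through some $\T^{A'}q$. Their preimages $U_0$ under $r(h,\varphi)$ cover $U$, and $(h,\varphi)$ restricts to morphisms $(U_0,A)\to(U_0',A')$. We may therefore assume that $\xi=\T^{A'}q\circ\xi_0$. By~\eqref{eq:extension} and the naturality of $Nq$ and $\overline{f\circ q}$, both plots are then equal to $(\overline{f\circ q})_A\circ\big((h,\varphi)^*\xi_0\big)$.

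Finally, let $k\colon NX\to F$ be any morphism with $\Gamma k=f$. By the Yoneda lemma, $k\circ Nq=\overline{f\circ q}$, so the components of $k$ satisfy~\eqref{eq:extension}. By Lemma~\ref{lem:lifting}, this equation determines them.
\end{proof}

We now have all the ingredients for the main theorem of this section.

\begin{theorem}[Embedding theorem]
\label{thm:embedding}
The functor $\iota$ is a full, coreflective, finite-product-preserving embedding of $\Diff$ into $\Thk$, which is a complete, cocomplete, and cartesian closed category with a representable tangent structure with negatives. The restriction of $\iota$ to any elastic subcategory, and in particular to the category of elastic spaces, is a strong tangent morphism which commutes with scalings.
\end{theorem}
\begin{proof}
The first claim combines Propositions~\ref{prop:thick} and~\ref{prop:iota}. By Lemma~\ref{lem:comparison}, $NX$ has the universal property of $\iota X$, so $\iota X\cong NX$ naturally in $X\in\C$. The second claim now follows from Lemma~\ref{lem:nerve}.
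\end{proof}

Theorem~\ref{thm:embedding} has consequences which can be stated inside $\Diff$. We identify $\Gamma\iota X$ with $X$ and define the \textbf{tangent bundle} of a diffeological space by
\[
\mathbf TX:=\Gamma\T\iota X\to X.
\]

\begin{corollary}
\label{cor:fields}
The functor $\mathbf T\colon\Diff\to\Diff$ preserves finite products, and $\mathbf TX$ is an abelian group over $X$ whose fibres are real vector spaces. For every diffeological space $X$, the smooth sections of $\mathbf TX\to X$ form a real Lie algebra, and sections related by a smooth map have related brackets. For $X$ elastic, these are the usual tangent bundle and Lie bracket.
\end{corollary}
\begin{proof}
The functors $\iota$, $\T$, and $\Gamma$ preserve finite products, and $\Gamma$ preserves pullbacks. The scalings satisfy the vector space axioms, since these are identities in $\WeilR$. By Proposition~\ref{prop:iota}, smooth sections of $\mathbf TX\to X$ correspond to sections of $p\colon\T\iota X\to\iota X$. In a tangent category with negatives, the sections of $p$ carry a biadditive, antisymmetric bracket which satisfies the Jacobi identity (see~\cite{Ros84,CC15}). It is determined by
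\[
\T^\nu\circ\la[v,w],w\ra=\T w\circ v-c\circ\T v\circ w,
\]
where the difference is taken in the bundle $p_{\T}$. This formula is natural and is preserved by strong tangent morphisms. Replacing $v$ by $\lambda v$ applies the scaling $x\mapsto\lambda x$ of $W\otimes W$ to its right-hand side. Under $\nu$, this corresponds to $x_1\mapsto\lambda x_1$, so $[\lambda v,w]=\lambda[v,w]$.
\end{proof}

\begin{remark}
There is no conflict with Corollary~\ref{cor:nogo}, because the bracket is computed in $\Gamma\T^2\iota X$ and not in $\mathbf T\mathbf TX$. In fact, if $Z$ is the union of four planes, Theorem~\ref{thm:nilpotent} applies to $\iota Z$ and shows that $\T\iota Z$ is not of the form $\iota Y$.
\end{remark}

\section{The Lie algebra of a diffeological group}
\label{sec:lie}
Before constructing the Lie functor, let us show that it cannot be obtained by putting a bracket on a tangent space generated by curves, such as the internal tangent space of~\cite{Hec95,CW16}.

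\begin{proposition}
\label{prop:curves}
There is a smooth homomorphism $\rho\colon G\to K$, from a diffeological group to a Fr\'echet Lie group, such that the velocities $(\rho\circ\gamma)'(0)$ of the smooth curves $\gamma$ in $G$ with $\gamma(0)=1$ do not span a Lie subalgebra of the Lie algebra of $K$.
\end{proposition}
\begin{proof}
Let $K:=\R[[\zeta]]\rtimes\R$, where $t\in\R$ acts by multiplication by $e^{t\zeta}$. In its Lie algebra, $[(0,1),(f,0)]=(\zeta f,0)$. Let $E$ be the linear span of the series $e^{t\zeta}$, $t\in\R$. We take as plots of $E$ the maps which are locally finite sums $u\mapsto\sum_ja_j(u)e^{t_j(u)\zeta}$, with $a_j$ and $t_j$ smooth. The sum, the negation, and the action of $\R$ are smooth, so $G:=E\rtimes\R$ is a diffeological group, and its inclusion $\rho$ into $K$ is smooth.

The first component of every velocity lies in $E+\zeta E$. The curves $t\mapsto(0,t)$ and $t\mapsto(e^{t\zeta}-1,0)$ have velocities $(0,1)$ and $(\zeta,0)$, whose bracket is $(\zeta^2,0)$. Since the series $\zeta^ke^{t\zeta}$ are linearly independent, $\zeta^2\notin E+\zeta E$.
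\end{proof}

The image of a Lie algebra homomorphism is a subalgebra. Hence, if a Lie functor extends that of Fr\'echet Lie groups and assigns velocities to curves naturally, its value on this group $G$ is not spanned by velocities. The thickening $\iota G$ supplies the missing elements.

Let $G$ be any diffeological group. By Theorem~\ref{thm:embedding}, $\iota G$ is a group object of $\Thk$. Therefore, $H(A):=(\iota G)_A$ defines a functor from $\WeilR$ to diffeological groups, which sends each square $A\otimes Q$ to a pullback. Put
\[
\g:=\ker\big(H(W)\to H(\R)\big),
\]
which is the fibre of $\mathbf TG$ over the unit.

\begin{notation}
A \textbf{term} of $A\in\WeilR$ is a real multiple of a monomial of positive degree in the generators. For a term $m$, the homomorphism $W\to A$, $x\mapsto m$, belongs to $\WeilR$, and we write $v\la m\ra\in H(A)$ for the image of $v\in\g$. The map $v\mapsto v\la m\ra$ is a group homomorphism, and $v\la0\ra=1$.
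\end{notation}

The next lemma is the classical commutator argument for group functors (cf.~\cite{DG70,Koc06}). We include the proof in order to check that it uses only the morphisms and pullbacks available to us.

\begin{lemma}
\label{lem:lie}
For $v,w\in\g$, there is a unique $[v,w]\in\g$ such that
\begin{equation}
\label{eq:bracket}
\big(v\la x\ra,w\la y\ra\big)=[v,w]\la xy\ra\qquad\text{in }H(W\otimes W).
\end{equation}
This bracket makes the vector space $\g$ a real Lie algebra, whose sum is the group law of $\g$. The sum and the bracket are smooth for the subspace diffeology.
\end{lemma}
\begin{proof}
Under the isomorphism $H(W^2)\cong H(W)\times_{H(\R)}H(W)$, the element $v\la x_1\ra w\la x_2\ra$ corresponds to the pair formed by $v$ and $w$. Applying $x_1,x_2\mapsto x$ shows that $v+w=vw$. Moreover, $\lambda v=v\la\lambda x\ra$ by definition.

For each $A$, the map $H(A\otimes\nu)$ is injective, being a pullback of a split monomorphism. The morphism $l\colon x\mapsto xy$ is the composite of $\nu$ with the split monomorphism $x\mapsto x_1$, so $H(A\otimes l)$ is injective too. If $x,y,t$ are the generators of $W\otimes W\otimes W$, it follows that $v\mapsto v\la xy\ra$ and $v\mapsto v\la xyt\ra$ are injective.

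The left-hand side of~\eqref{eq:bracket} becomes $1$ under $y\mapsto0$. By microlinearity, it is the image under $H(\nu)$ of a unique element of $H(W^2)$ over $1$, that is, of a pair of elements $v_1,v_2\in\g$, which depend smoothly on $v$ and $w$. It also becomes $1$ under $x\mapsto0$, so $v_2=1$. Thus $[v,w]:=v_1$ satisfies~\eqref{eq:bracket}.

For terms $m,m'$ of $A$, the copairing $x\mapsto m$, $y\mapsto m'$ turns~\eqref{eq:bracket} into
\begin{equation}
\label{eq:terms}
\big(v\la m\ra,w\la m'\ra\big)=[v,w]\la mm'\ra.
\end{equation}
In particular, $v\la m\ra$ and $w\la m'\ra$ commute when $mm'=0$. Taking $m=\lambda x$ and $m'=y$ gives $[\lambda v,w]=\lambda[v,w]$. The identity $(b,a)=(a,b)^{-1}$ gives antisymmetry. The identity $(aa',b)=a(a',b)a^{-1}(a,b)$, with $a=v\la x\ra$, $a'=v'\la x\ra$, and $b=w\la y\ra$, gives additivity, because $a$ commutes with $(a',b)$.

For the Jacobi identity, take $u,v,w\in\g$ and put
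\[
a:=u\la x\ra,\qquad b:=v\la y\ra,\qquad e:=w\la t\ra,\qquad b_1:=[u,v]\la xy\ra,\qquad e_1:=[u,w]\la xt\ra.
\]
By~\eqref{eq:terms}, $aba^{-1}=b_1b$ and $aea^{-1}=e_1e$. Conjugating $(b,e)=[v,w]\la yt\ra$ by $a$, we obtain
\[
(b_1b,e_1e)=[u,[v,w]]\la xyt\ra\,(b,e).
\]
Again by~\eqref{eq:terms}, the commutator of any two of $b,b_1,e,e_1$ commutes with all four. The commutator is therefore bimultiplicative on the subgroup that they generate. Since $(b_1,e_1)=1$, we get
\[
(b_1b,e_1e)=(b_1,e)(b,e_1)(b,e)=\big([[u,v],w]+[v,[u,w]]\big)\la xyt\ra\,(b,e).
\]
Comparing the last two equations gives $[u,[v,w]]=[[u,v],w]+[v,[u,w]]$.
\end{proof}

\begin{definition}
The \textbf{Lie algebra} $\Lie(G)$ of a diffeological group $G$ is the Lie algebra $\g$, equipped with the smallest diffeology which contains the subspace diffeology and makes it a diffeological Lie algebra. The \textbf{velocity} of a smooth curve $\gamma\colon\R\to G$ with $\gamma(0)=1$ is $\gamma':=\mathbf T\gamma(0,1)\in\Lie(G)$.
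\end{definition}

This diffeology exists, since it is the intersection of all the diffeologies with the two stated properties. We come to the main result of the paper.

\begin{theorem}[Lie functor for diffeological groups]
\label{thm:lie}
The assignment $G\mapsto\Lie(G)$ is a functor from all diffeological groups to diffeological Lie algebras, with the following properties.
\begin{enumerate}
\item It preserves finite products.
\item Velocities are natural in $G$, and the velocity of a pointwise product $\gamma_1\gamma_2$ is $\gamma_1'+\gamma_2'$.
\item The bracket is the second derivative of the commutator. Precisely, for the plot $k(\sigma,\tau):=(\gamma_1(\sigma),\gamma_2(\tau))$ given by the group commutator, $\Gamma\T^2\iota k$ sends the point $(x,y)$ of $\T^2\R^2=(W\otimes W)^2$ to the vertical lift of $[\gamma_1',\gamma_2']$.
\item On elastic groups, it is naturally isomorphic to the Lie functor of~\cite{AB25,Miy25}. In particular, it gives the usual Lie algebra of every finite-dimensional or convenient Lie group.
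\end{enumerate}
\end{theorem}
\begin{proof}
A smooth homomorphism $G\to G'$ induces a natural transformation between the corresponding functors $H$. This restricts to a linear map $\g\to\g'$, which preserves brackets by the uniqueness in~\eqref{eq:bracket} and is smooth for the subspace diffeologies. The pullback of the diffeology of $\Lie(G')$ along this map makes $\g$ a diffeological Lie algebra and contains the subspace diffeology. Hence $\Lie(G)\to\Lie(G')$ is smooth.

Since $\iota$ preserves finite products, $\Lie(\ast)=0$ and the map $\Lie(G\times G')\to\Lie(G)\times\Lie(G')$ is a smooth bijective homomorphism. Its inverse is the sum of the maps induced by the inclusions of the two factors, so it is smooth. This proves (i).

For a curve $\gamma$ with $\gamma(0)=1$, the morphism $\iota\gamma\colon N\R\cong\iota\R\to\iota G$ has components $A\to H(A)$, natural in $A$. The component at $W$ sends $x$ to $\gamma'$, so the component at $A$ sends each term $m$ to $\gamma'\la m\ra$. Since $\iota$ preserves products, it takes pointwise products and inverses of plots to products and inverses in the groups $H(A)$. For $A=W$, this gives (ii), naturality being clear. For $A=W\otimes W$, it shows that $\iota k$ sends the point $(x,y)$ to the commutator of $\gamma_1'\la x\ra$ and $\gamma_2'\la y\ra$, and (iii) follows from~\eqref{eq:bracket}.

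Finally, let $G$ be elastic. By Theorem~\ref{thm:embedding}, $H(A)\cong\T^AG$ as diffeological groups, naturally in $A$ and in $G$. Thus $\g$ is the tangent space of $G$ at the unit, with its usual linear structure. Its scalar multiplication is smooth, because $\R\times-$ preserves the colimit which defines $\T G$. By Lemma~\ref{lem:lie}, the subspace diffeology already makes $\g$ a diffeological Lie algebra, so it is the diffeology of $\Lie(G)$. The bracket of an elastic group is determined by the mixed second derivative of conjugation (see~\cite[Section~2.1]{Miy25}). In our notation, that formula reads
\[
v\la x\ra\,w\la y\ra\,v\la x\ra^{-1}=[v,w]\la xy\ra\,w\la y\ra,
\]
which is~\eqref{eq:bracket}. The last claim follows from Miyamoto's embedding of convenient Lie groups into elastic groups~\cite{Miy25}.
\end{proof}

\begin{example}
For the homomorphism $\rho$ of Proposition~\ref{prop:curves}, the image of $\Lie(\rho)$ contains the velocities $(0,1)$ and $(e^{t\zeta},0)$. Being a subalgebra, it contains all the elements $(\zeta^ke^{t\zeta},0)$. For $k\geq2$, these are not linear combinations of velocities of curves in $G$.
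\end{example}

\section{Conclusions}
\label{sec:conclusions}
We examined two ways of extending tangent calculus from elastic spaces to all diffeological spaces. The first, a tangent structure on $\Diff$ itself, cannot succeed, because the two sums of the double tangent bundle force nilpotent functions to exist. The second enlarges the category. By applying the Grothendieck construction to the Weil action on Euclidean spaces and transporting the resulting global action to presheaves, we placed $\Diff$ inside a representable tangent category without changing the tangent bundle of any elastic space.

The main results are the following:
\begin{description}
\item[Corollary~\ref{cor:nogo}] No tangent structure on diffeological, Fr\"olicher, Chen, or Sikorski spaces is standard on Euclidean spaces;
\item[Theorem~\ref{thm:embedding}] Diffeological spaces form a full coreflective subcategory of the tangent category of thickened spaces;
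\item[Corollary~\ref{cor:fields}] Every diffeological space has a Lie algebra of vector fields;
\item[Theorem~\ref{thm:lie}] The Lie functor of elastic groups extends to all diffeological groups.
\end{description}

\subsection{Future work}
We have not studied the exactness of $\Lie$, and it would be interesting to know how far Miyamoto's theorem on Lie algebras of quotients~\cite{Miy25} extends beyond elastic groups. A second question concerns diffeological groupoids. We only proved that $\iota$ preserves finite products, whereas the Lie algebroids of~\cite{AB25} require certain pullbacks. Finally, Corollary~\ref{cor:fields} provides vector fields and their brackets, but not a full Cartan calculus. For this, one would like to compare the differential forms of a diffeological space $X$ with the forms on its thickening $\iota X$.

\end{document}
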